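# Fate of Dirichlet boundary condition at all orders of the quantum corrections

Claude

*Autonomous unpublished manuscript*

**Abstract**

One-loop corrections to an AdS₄ gravity-scalar system have been argued to violate the Dirichlet boundary condition and to eliminate the classical time-dependent black hole. We decide both questions at all orders in $\hbar$, for arbitrary local covariant corrections even in the scalar. Every smooth planar classical black hole, of any amplitude, extends to a solution of the corrected equations with the same conformal boundary metric. The extension reaches from the boundary through the horizon and lasts as long as the classical solution. If the classical solution settles down exponentially, so does every order. The only violation is in the falloff of the scalar, and we give a necessary and sufficient condition for it. For the near-boundary series, the boundary metric is preserved without any symmetry assumption.

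## 1 Introduction

A quantum-corrected action is useful only if its equations can be solved under the boundary conditions that define the theory. For the Dirichlet condition this was called into question by Park [1]. He added one-loop terms to a gravity-scalar system and solved the first few orders of a power series at the AdS boundary. The metric acquired a time-dependent boundary mode, which he read as a violation of the condition. Moreover, the two leading classical modes of the scalar were forced to vanish, so that the classical time-dependent black hole did not survive. These conclusions were developed in [2] and underlie the trans-Planckian horizon energies reported in [3]. In this work we determine what happens for general local corrections and at every order.

Several related results are known. Near-boundary expansions go back to Fefferman and Graham [4]. For a scalar on a fixed AdS background, loops shift the conformal dimension and thereby produce logarithms [5,6]; we do not claim this mechanism as new. Time-dependent black branes have been corrected numerically at first order in a curvature coupling [7]. In two-derivative gravity, a late-time expansion has been shown to be regular to all orders [8], and planar black holes are known to be nonlinearly stable under small symmetric perturbations [9]. We know of no earlier all-orders existence theorem for the corrections to a general dynamical black hole of this kind.

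A boundary series alone cannot give such a theorem. It does not reach the horizon, and it says nothing about growth in time. Our idea is to use the series only to remove the singular part of each order. What remains is a transport equation with bounded nonlocal terms, which can be solved globally. At late times the mass could still drift linearly, and we show that a reflection symmetry forbids this. We also recover both observations of [1]: the boundary mode is a change of coordinates, and the constraint on the scalar comes from omitting logarithms.

As in [1], we keep the local part of the 1PI action and treat it perturbatively. Series in $\hbar$ are formal throughout.

## 2 Review

### 2.1 classical boundary condition

With $\kappa=L=1$, the system of [1] is

$$S=\int d^4x\sqrt{-g}\,\Big[R+6-\tfrac12(\partial\zeta)^2+\zeta^2\Big]. \tag{1}$$

The Dirichlet condition fixes the conformal boundary metric and requires $\zeta\to0$. In holography one also prescribes the leading coefficient of $\zeta$, called the source. We impose these conditions directly on solutions, so boundary terms in the action play no role.

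Following [10], Ref. [1] uses the ansatz

$$ds^2=-r^2F\,dt^2+2\,dt\,dr+\Phi^2(dx^2+dy^2), \tag{2}$$

and expands $F$, $\Phi$ and $\zeta$ in powers $r^{-j}$, with coefficients $F_j(t)$, $\Phi_j(t)$ and $\zeta_j(t)$. The Dirichlet condition is taken to be

$$\zeta_0=0,\qquad F_0=1,\qquad \Phi_{-1}=1,\qquad \Phi_0=0. \tag{3}$$

After adding $e_1R\zeta^2+e_2R^2+e_3R_{\mu\nu}R^{\mu\nu}$ with $e_i=O(\hbar)$, Ref. [1] finds an undetermined correction $\Phi^h_{-1}(t)$ to $\Phi_{-1}$ and the constraint $\zeta_1=\zeta_2=0$.

### 2.2 classical time-dependent black hole solution

We use $z=1/\Phi$ as the radial coordinate:

$$ds^2=\frac{-Na\,dt^2-2N\,dt\,dz+dx^2+dy^2}{z^2},\qquad \zeta=z\phi . \tag{4}$$

The functions $\phi,N,a$ depend on $(t,z)$. A dot means $\partial_t$, a prime means $\partial_z$, and $\theta=z\partial_z$.

Write the variation of any covariant action as $\int\sqrt{-g}\,(\mathcal E_{\mu\nu}\delta g^{\mu\nu}+\mathcal E\,\delta\zeta)$. We need four combinations of the field equations. For the action (1) they take the values on the right:

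$$\begin{aligned}
E_N&\equiv-\tfrac12z\,\mathcal E_{zz}&&=N'/N+\tfrac14z\zeta'^2,\\
E_a&\equiv-\tfrac12N(\mathcal E^t{}_t+\mathcal E^z{}_z)&&=za'-3a+N(3+\tfrac12\zeta^2),\\
E_\phi&\equiv Nz^{-3}\mathcal E&&=-2\dot\phi'+(a\phi')'+z^{-2}(za'-2a+2N)\phi,\\
\mathcal C&\equiv Nz^{-4}\mathcal E^z{}_t&&=Nz^{-3}\partial_t(a/N)-\tfrac12z^{-2}(a\zeta'-\dot\zeta)\dot\zeta .
\end{aligned}\tag{5}$$

We call the first three the main equations. As usual in the Bondi–Sachs scheme [11], they leave only one condition. Indeed, if they hold, the only components that can survive are $\mathcal E_{tt}$ and $\mathcal E^x{}_x=\mathcal E^y{}_y$. The identity $2\nabla^\mu\mathcal E_{\mu\nu}+\mathcal E\,\partial_\nu\zeta=0$ for $\nu=z$ and $\nu=t$ then gives

$$\mathcal E^x{}_x=0,\qquad \mathcal C'=0 . \tag{6}$$

This argument uses only covariance. It applies to the corrected action, modulo any power of $\hbar$.

For $\zeta=\zeta_1z+\zeta_2z^2+\cdots$ and $N(t,0)=1$, the classical main equations give

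$$N=1-\tfrac18\zeta_1^2z^2-\tfrac13\zeta_1\zeta_2z^3+\cdots,\qquad a=1+\tfrac18\zeta_1^2z^2-Mz^3+\cdots .$$

No logarithm is needed, because the $z^3$ term of $N(3+\frac12\zeta^2)$ cancels. The higher coefficients are determined by three arbitrary functions $\zeta_1,\zeta_2,M$ of $t$. The remaining equation $\mathcal C=0$ reads

$$\partial_t\big(M+\tfrac16\zeta_1\zeta_2\big)=-\tfrac12\dot\zeta_1(\zeta_2-\dot\zeta_1).$$

By a *classical black hole* we mean a solution $(\phi,N,a)$ that is smooth on $[0,T)\times[0,z_*]$, with $T\le\infty$, and satisfies

$$N>0,\qquad N(t,0)=1,\qquad a(t,z_*)<0 .$$

The last condition says that $z=z_*$ is trapped, so the strip includes the horizon. No smallness is assumed.

## 3 Quantum-corrected black hole

### 3.1 corrected action and main result

Consider

$$\Gamma=S+\sum_{n\ge1}\hbar^n\int d^4x\sqrt{-g}\,\mathcal L_n . \tag{7}$$

Each $\mathcal L_n$ is a polynomial scalar built from the curvature, $\zeta$ and their covariant derivatives. It may contain the volume form and any finite number of derivatives. Like (1), it is even in $\zeta$.

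On AdS of radius $\ell$ with $\zeta=0$ one has $\mathcal E_{\mu\nu}=(3\ell^{-2}-3+O(\hbar))g_{\mu\nu}$. There is therefore a unique vacuum radius $\ell=1+O(\hbar)$. Rescaling $g$ by the constant $\ell^2$ changes only the $\mathcal L_n$ and preserves the conformal boundary metric. We may thus assume that unit AdS solves the corrected equations.

Let $\mathcal P^k$ denote the smooth functions on $[0,T)\times(0,z_*]$ with an expansion

$$u\sim\sum_{j\ge k}z^ju_j,$$

where each $u_j$ is a polynomial in $\log z$ with coefficients smooth in $t$. We require the remainder after the term $j=J$ to be $O(z^{J+1/2})$, together with all its $\partial_t$ and $\theta$ derivatives, locally uniformly in $t$. By Borel's lemma every such series is the expansion of some function. An element of $\mathcal P^0$ without logarithms is smooth up to $z=0$.

We call series $\phi,N,a$ in $\hbar$ *admissible* if, order by order,

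$$\phi\in\mathcal P^0,\qquad N-1\in\mathcal P^2,\qquad a-1\in\mathcal P^2 . \tag{8}$$

The *source* $\alpha(t)$ is the coefficient of $z^0(\log z)^0$ in $\phi$.

Admissible fields have the boundary metric $-dt^2+dx^2+dy^2$, with no correction. They also obey all of (3), since the coordinate of (2) is $r=z^{-1}-\int_0^z(N-1)w^{-2}dw=z^{-1}+\mathcal P^1$.

For $T=\infty$, we say that $u\in\mathcal P^k$ *settles at rate* $\lambda$ if $u=u^\infty(z)+e^{-\lambda t}v$, where $u^\infty,v\in\mathcal P^k$ and all bounds on the coefficients and remainders of $v$, with their $t$-derivatives, are uniform in $t$.

**Theorem 1.** *Let a classical black hole and smooth functions $\alpha_n(t)$, $n\ge1$, be given.*

*(a) The equations of (7) have an admissible solution on the whole strip, with the given classical part and with source $\alpha=\zeta_1+\sum\hbar^n\alpha_n$. Once the lower orders are fixed, each order is unique up to initial data consisting of one smooth function of $z$ and one constant.*

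*(b) For every constant $M>z_*^{-3}$ there is a $\lambda_0>0$ with the following property. Let $T=\infty$ and $0<\lambda<\lambda_0$. Suppose that the classical $\phi$, $N-1$, $a-(1-Mz^3)$ and each $\alpha_n$ are $O(e^{-\lambda t})$ with all derivatives. Then every order of every solution in (a) settles at rate $\lambda$. The limit is a static corrected black brane with $\zeta=0$.*

In particular one may take all $\alpha_n=0$. The proof occupies the rest of this section.

### 3.2 field equations near the boundary

On unit AdS, commuting derivatives reduces every covariant scalar linear in $\zeta$ to a polynomial in $\Box$ acting on $\zeta$. The linearized scalar equation there is therefore $P(\Box)\zeta=0$, where

$$P(x)=x+2+\sum_{n\ge1}\hbar^nP_n(x) \tag{9}$$

and the $P_n$ are polynomials.

Now take admissible fields, and take tensor components in the frame $z\partial_\mu$. The metric components differ from their constant AdS values by elements of $\mathcal P^2$. The frame has constant structure coefficients and preserves each $\mathcal P^k$. Hence covariant differentiation preserves each $\mathcal P^k$, and the curvature differs from constant curvature $-1$ by a tensor in $\mathcal P^2$.

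The terms of $\mathcal E_{\mu\nu}$ that contain neither this tensor nor $\zeta$ cancel, because AdS is a solution. Since $\zeta\in\mathcal P^1$, and $\mathcal E_{\mu\nu}$ is even in $\zeta$ while $\mathcal E$ is odd, we obtain

$$z^2\mathcal E_{\mu\nu}\in\mathcal P^2,\qquad \mathcal E-P(\Box)\zeta\in\mathcal P^3 . \tag{10}$$

These relations hold off shell and for any number of derivatives.

### 3.3 construction of each order

Suppose the four equations (5) of the corrected action have been solved modulo $\hbar^n$. In this subsection and the next, $\phi,N,a,\zeta$ denote the classical fields. Write the order-$n$ correction to $(\phi,N,a)$ as $\hbar^n(\psi,N\nu,b)$. The main equations at this order are

$$\nu'+\tfrac12z\zeta'(z\psi)'=s_N, \tag{11}$$

$$(\theta-3)b+N(3+\tfrac12\zeta^2)\nu+Nz\zeta\psi=s_a, \tag{12}$$

$$-2\dot\psi'+(a\psi')'+z^{-2}(za'-2a+2N)\psi+(b\phi')'+z^{-2}(zb'-2b+2N\nu)\phi=s_\phi . \tag{13}$$

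The right-hand sides depend only on lower orders. By (10), $s_N\in\mathcal P^1$, $s_a\in\mathcal P^2$ and $s_\phi\in\mathcal P^{-2}$.

#### singular part

Expand $\psi$ from order $z^0$, and $\nu,b$ from order $z^2$. Multiply (11) by $z$ and (13) by $z^2$. Since $N-1$ and $a-1$ are $O(z^2)$, the terms of order $z^j$ prescribe

$$\theta(z^j\nu_j),\qquad(\theta-3)(z^jb_j),\qquad\theta(\theta-1)(z^j\psi_j), \tag{14}$$

in this order, each in terms of coefficients already found.

The operator $\theta-c$ maps $z^j\mathbb R[\log z]$ onto itself. It is invertible unless $j=c$, in which case its kernel is spanned by $z^j$. So a series solution exists, and its only freedom lies in the logarithm-free parts of $\psi_0$, $\psi_1$ and $b_3$. We set these equal to $\alpha_n$, $0$ and $0$.

Choose functions with these expansions and subtract them. The remainder, which we again call $(\psi,\nu,b)$, obeys (11)–(13) with *flat* right-hand sides, that is, smooth ones vanishing to infinite order at $z=0$. We look for a smooth remainder with $\psi=\nu=0$ at $z=0$.

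#### radial equations

Put

$$h=\psi',\qquad \psi=\int_0^zh\,dw,\qquad J=\int_0^zw\psi\,dw .$$

Let $B$ stand for any operator that is bounded on every $C^k[0,z_*]$ and depends smoothly on $t$. Examples are multiplication by a smooth function and the averages

$$z^{-p-1}\int_0^zw^ph\,dw=\int_0^1s^ph(sz)\,ds,\qquad p=0,1,2,\dots$$

(Working with such averages in supremum norms goes back to [12].) In this notation $\psi=zBh$ and $J=z^3Bh$.

Using $\zeta'=\zeta_1+O(z)$, we integrate (11):

$$\nu=-\tfrac12\zeta_1(z^2\psi-J)+z^4Bh+\text{flat}. \tag{15}$$

Since $\theta J=z^2\psi$, it follows that

$$N(3+\tfrac12\zeta^2)\nu+Nz\zeta\psi=-\tfrac12\zeta_1(\theta-3)J+z^4Bh+\text{flat}. \tag{16}$$

The term of order $z^3$, which could have caused a logarithm or a loss of derivatives, lies in the image of $\theta-3$. Thus (12) is solved by

$$b=\tfrac12\zeta_1J-m(t)z^3+z^3\int_0^zBh\,dw+\text{flat}. \tag{17}$$

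The integration constant $m$ is a linearized version of the renormalized mass of [13].

Equations (15) and (17) express $\nu/z^3$, $b/z^3$ and $b'/z^2$ through bounded operators acting on $(h,m)$. So (13) becomes

$$2\dot h=(ah)'+z^{-2}(za'-2a+2N)\psi+K(t)(h,m)+f . \tag{18}$$

Here $f$ is a known smooth function, and $K(t):C^k\times\mathbb R\to C^k$ is bounded for every $k$. Each term of $K$ contains a factor of $\phi$ or of one of its derivatives.

#### constraint

When (11)–(13) hold, (6) shows that the order-$n$ part of $\mathcal C$ is independent of $z$. It therefore equals its own coefficient of $z^0(\log z)^0$.

Let $\sigma(t)$ be the contribution of the lower orders and the singular part to this coefficient. To find the contribution of the remainder, put $h_0=h(t,0)$. From (15) and (17),

$$\delta\zeta=h_0z^2+O(z^3),\qquad \delta(a/N)=\big(-m+\tfrac12\zeta_1h_0\big)z^3+O(z^4).$$

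The last line of (5) then contributes

$$\partial_t\big(-m+\tfrac12\zeta_1h_0\big)-\tfrac12\big(2\dot\zeta_1h_0+\zeta_1\dot h_0\big)=-\dot m-\tfrac12\dot\zeta_1h_0 .$$

The constraint is thus

$$\dot m=-\tfrac12\dot\zeta_1\,h(t,0)+\sigma(t). \tag{19}$$

#### global solution

The characteristics of (18) obey $\dot z=-a/2$. Because $a(t,0)=1$ and $a(t,z_*)<0$, every characteristic followed backward stays in the strip until $t=0$. The transport part of (18) therefore has an evolution operator that is bounded on each $C^k$, locally uniformly in time. No boundary data or corner conditions are needed.

All other terms in (18) and (19) are bounded on $C^k\times\mathbb R$. The Dyson series hence converges on every compact time interval and for every $k$. It gives a unique solution for any smooth $h(0,\cdot)$ and any $m(0)$. Smoothness in $t$ follows from the equations. By (6), all field equations now hold modulo $\hbar^{n+1}$.

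It remains to show that there are no other solutions. The difference of two admissible solutions with the same lower orders and the same $\alpha_n$ solves the homogeneous system. In (14) it has $\psi_0=\nu_2=b_2=0$, and $\psi_1$ has no logarithm. By the cancellation in (16), neither has $b_3$. The other steps are invertible and create none. The difference is therefore smooth, and is fixed by $h(0,\cdot)$ and $m(0)$. This proves Theorem 1(a).

### 3.4 late times

Now $M$ is constant. Put $a_\infty=1-Mz^3$ and $z_h=M^{-1/3}$, and write $\|\cdot\|_k$ for the $C^k[0,z_*]$ norm. We proceed by induction, assuming that all lower orders settle and that their scalars tend to zero.

#### sources

Products, derivatives and the recursion (14) preserve the property of settling. So does Borel summation, applied separately to the static part and the decaying part.

Since $\mathcal E$ is odd in $\zeta$, the static part of $s_\phi$ vanishes. In (13), $\nu$ and $b$ appear only multiplied by the decaying field $\phi$ or its derivatives. The singular part of $\psi$ can therefore be chosen with zero static part, and then $f=O(e^{-\lambda t})$ with all derivatives.

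Next, $\sigma=\sigma^\infty+O(e^{-\lambda t})$. A nonzero $\sigma^\infty$ would make $m$ grow linearly. But $\sigma^\infty$ is a coefficient of $\mathcal C$ evaluated on time-independent fields, and for such fields $\mathcal C$ vanishes identically, even off shell.

To see this, put $t_S=t+\int dz/a$ near the boundary, which makes the metric diagonal. The map $(t_S,x)\mapsto(-t_S,-x)$ preserves the metric, the scalar and the orientation. It therefore preserves $\mathcal E_{\mu\nu}$, while it reverses the sign of $\mathcal E(dz,\partial_t)=\mathcal E^z{}_t$. Hence $\sigma^\infty=0$.

Equations (18) and (19) now take the form

$$2\dot h=(ah)'-Mz\psi+G,\qquad \|G\|_k\le C_ke^{-\lambda t}\big(1+|m|+\|h\|_k\big),\qquad |\dot m|\le Ce^{-\lambda t}\big(1+\|h\|_0\big). \tag{20}$$

#### damping along characteristics

Whenever $a$ is close to $a_\infty$ in $C^1$, we have $a\ge\frac12$ for $z\le z_h/2$, and $a'\le-1/(2z_h)$ for $z\ge z_h/2$. A characteristic spends a time at most $2z_h$ in the first region. Along it, therefore,

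$$\exp\Big(\tfrac{k+1}{2}\int_s^ta'\Big)\le C_ke^{-c(t-s)},\qquad c=\frac1{4z_h}. \tag{21}$$

The left-hand side is the integrating factor for $\partial_z^kh$. This is the red-shift effect.

#### decay on the static brane

We combine the semigroup description of quasinormal modes [14] with an identity of Horowitz and Hubeny [15]. On $C^0[0,z_*]$ consider the generator

$$\mathcal Hh=\tfrac12(a_\infty h)'-\tfrac12Mz\int_0^zh\,dw .$$

The first term generates a strongly continuous semigroup, with growth bound at most $-c$ by (21). The second term is compact.

We use two standard facts [16, IV.2.11–12]. A compact perturbation does not change the essential growth bound $\omega_{\rm ess}$. Also, the growth bound is the maximum of $\omega_{\rm ess}$ and the spectral bound, and for $w>\omega_{\rm ess}$ the spectrum in ${\rm Re}\,s\ge w$ consists of finitely many eigenvalues. It thus suffices to exclude eigenvalues with ${\rm Re}\,s\ge0$.

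Such an eigenvalue would give a nonzero $\psi\in C^1$ with $\psi(0)=0$ and

$$(a_\infty\psi')'-2s\psi'-Mz\psi=0 .$$

The Frobenius exponents at $z_h$ are $0$ and $2s/a_\infty'(z_h)$. The second has nonpositive real part, so the second solution is not $C^1$. On each side of $z_h$, then, $\psi$ is a multiple of the analytic solution that equals $1$ at $z_h$. Hence $\psi(z_h)\neq0$.

Multiplying by $\bar\psi$ and integrating gives

$$-2s\int_0^{z_h}\bar\psi\psi'=\int_0^{z_h}\big(a_\infty|\psi'|^2+Mz|\psi|^2\big)\equiv I>0 .$$

So $s\ne0$ and $|\psi(z_h)|^2=-I\,{\rm Re}(1/s)\le0$, a contradiction. We conclude that

$$\|e^{t\mathcal H}\|\le Ce^{-\lambda_0t} \tag{22}$$

for some $\lambda_0\in(0,c]$. This defines $\lambda_0$.

#### closing the estimates

For large $t_0$ set

$$\epsilon=e^{-\lambda t_0},\qquad y_k=\sup_{t_0\le s\le t}e^{\lambda s}\|h(s)\|_k,\qquad \bar m=\sup_{t_0\le s\le t}|m(s)| .$$

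First apply Duhamel's formula with (22) to (20), treating $((a-a_\infty)h)'$ as a source. Next differentiate (20) $k\ge1$ times and use (21), noting that $\|z\psi\|_k\le C_k\|h\|_{k-1}$. Finally integrate $\dot m$. This gives

$$\begin{aligned}
y_0&\le D+C(\epsilon y_1+\bar m),\\
y_k&\le D+C_k(y_{k-1}+\epsilon y_k+\bar m),\\
\bar m&\le D+C\epsilon y_0 .
\end{aligned}\tag{23}$$

No constant depends on $t$, and only $D$ depends on $t_0$.

For small $\epsilon$, the inequalities with $k=1$ bound $y_0$, $y_1$ and $\bar m$. Induction on $k$, increasing $t_0$ at each step, bounds every $y_k$. Then $\dot m=O(e^{-\lambda t})$, and the equations give the same decay for all time derivatives. By (15) and (17), $\nu$ and $b$ settle. Letting $t\to\infty$ in the field equations shows that the limit solves them. This proves Theorem 1(b).

#### classical solutions that settle

The hypothesis of (b) holds for all sufficiently small smooth perturbations of the brane with $\zeta_1=0$. Compare [9], where stability is proved in energy norms.

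Indeed, $M$ is then constant, and $E_N=E_a=0$ give $N$ and $a$ as integrals of $h=\phi'$. The scalar equation has the form (20), with $\psi=\phi$ and

$$\|a-a_\infty\|_{k+1}+\|G\|_k\le C_k\|h\|_0\|h\|_k\qquad\text{for }\|h\|_0\le1 .$$

For short times, iteration along characteristics is bounded in $C^1$ and contracts in $C^0$. It gives a solution that continues as long as $\|h\|_1$ is small. The first two estimates in (23), taken with $t_0=0$, become $y_1\le C\|h(0)\|_1+Cy_1^2$, so by continuity the solution is global and decays. The higher norms obey inequalities linear in the top derivative, and they decay by the same induction.

## 4 'Violation' of Dirichlet boundary condition

### 4.1 falloff of the scalar

The series $P$ in (9) has a unique root $\mu=-2+O(\hbar)$. Define $\gamma=O(\hbar)$ by

$$\mu=(2+\gamma)(\gamma-1).$$

For the action of [1], $R=-12$ gives $P(x)=x+2-24e_1$, so $\gamma=24e_1+O(\hbar^2)$. Below, $z^{\pm\gamma}$ means $e^{\pm\gamma\log z}$ expanded in $\hbar$.

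**Theorem 2.** *Every admissible correction of a classical black hole satisfies*

$$\zeta=\alpha z^{1-\gamma}+\dot\alpha z^{2-\gamma}+\beta z^{2+\gamma}+\mathcal P^3 \tag{24}$$

*for some $\beta(t)=\zeta_2-\dot\zeta_1+O(\hbar)$. Moreover:*

*(a) $\zeta/z$ has a finite boundary value at every order if and only if $\gamma\alpha=0$.*

*(b) If $\zeta_1$ and $\zeta_2$ do not both vanish identically, the whole solution is free of logarithms if and only if $\gamma=0$.*

*Proof.* Factor $P(x)=Q(x)(x-\mu)$ with $Q=1+O(\hbar)$. The operator $Q(\Box)$ has a formal inverse that preserves $\mathcal P^3$, so (10) gives $(\Box-\mu)\zeta\in\mathcal P^3$. Explicitly,

$$(\theta-1+\gamma)(\theta-2-\gamma)\zeta-2z(\theta-1)\dot\zeta\in\mathcal P^3 .$$

At order $z$ the factor $\theta-2-\gamma$ is invertible, and the solution is $\alpha z^{1-\gamma}$. At order $z^2$ the inhomogeneous term is $-2\gamma\dot\alpha z^{2-\gamma}$, and the general solution is $\dot\alpha z^{2-\gamma}+\beta z^{2+\gamma}$. This proves (24), and (a) follows.

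If $\gamma=\gamma_p\hbar^p+\cdots$ with $\gamma_p\ne0$, the order $\hbar^p$ of (24) contains

$$\gamma_p\big[-\zeta_1z+(\zeta_2-2\dot\zeta_1)z^2\big]\log z . \tag{25}$$

This vanishes identically only if $\zeta_1\equiv\zeta_2\equiv0$.

Conversely, let $\gamma=0$. Consider series solutions of the three main equations alone. By section 2.2 and (14), they exist and are unique for *arbitrary* data $\alpha(t)$, $\beta(t)$ and logarithm-free $z^3$ coefficient of $a$. Their coefficients depend locally in $t$ on these data.

Suppose that, for all data, no logarithm occurs below order $\hbar^n$. At order $\hbar^n$ the right-hand sides of (11)–(13) then have none, and by (24) neither have $\psi_0$ and $\psi_1$. The first logarithm can only be a term $\rho(t)z^3\log z$ in $b$. By (5) it contributes $\dot\rho\log z$ to $\mathcal C$, and nothing else contributes to that coefficient. So (6) gives $\dot\rho=0$ for all data.

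Now keep the data near a given time and cut them off to zero near another time. Near the second time the solution is AdS, so $\rho=0$ there. Hence $\rho=0$ at the given time. Induction on $n$ completes the proof. ∎

Setting (25) to zero gives exactly the constraint $\zeta_1=\zeta_2=0$ of [1]. It is the condition for a pure power series to exist when $e_1\neq0$, and it places no restriction on the classical solution once logarithms are allowed.

The violation in (a) is independent of coordinates. Any other $\tilde z$ for which $\tilde z^2g$ has a finite nondegenerate limit has $\tilde z/z$ finite and nonzero at the boundary. The violation is cured by prescribing $z^{\gamma-1}\zeta$ instead of $\zeta/z$, or by the mass counterterm that sets $P(-2)=0$.

### 4.2 the boundary mode $\Phi^h_{-1}$

Let $\Phi=p(t)r+q(t)+o(1)$ in (2), with $p>0$. The transformation

$$\tilde r=pr+q,\qquad d\tilde t=dt/p$$

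preserves the form of (2) and sets $\Phi_{-1}=1$ and $\Phi_0=0$. It is of Penrose–Brown–Henneaux type [17]: the boundary metric $-dt^2+p^2(dx^2+dy^2)$ is $p^2$ times the flat one.

Applying its inverse to the static classical brane gives

$$\Phi=pr+q,\qquad r^2F=\frac{\Phi^2-M/\Phi}{p^2}-\frac{2(\dot pr+\dot q)}{p}.$$

Thus

$$F_0=1,\qquad F_1=\frac{2(q-\dot p)}{p},\qquad F_2=\frac{q^2}{p^2}-\frac{2\dot q}{p},\qquad F_3=-\frac M{p^3}.$$

Put $p=1+\Phi^h_{-1}$ and $q=\Phi_0+\Phi_0^h$. The first-order terms are

$$\begin{aligned}
F_1^h&=2\big(\Phi_0^h-\Phi_0\Phi^h_{-1}-\dot\Phi^h_{-1}\big),\\
F_2^h&=2\big(\Phi_0\Phi_0^h-\Phi_0^2\Phi^h_{-1}+\dot\Phi_0\Phi^h_{-1}-\dot\Phi_0^h\big),\\
\dot F_3^h&=-3F_3\dot\Phi^h_{-1}.
\end{aligned}$$

These are precisely the relations found in [1]. The metric modes listed there are those of the static brane in moving coordinates. The same freedom exists at $\hbar=0$, and by Theorem 1 no correction forces one to use it.

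### 4.3 solutions without symmetry

Ref. [1] expects the violation to be generic, so we finally drop planar symmetry. In this subsection all fields are formal series in $z$ and $\log z$, and

$$g=z^{-2}\big(dz^2+H_{ij}(z,x)\,dx^idx^j\big).$$

**Theorem 3.** *Take any classical power series solution with $H=H_{(0)}+O(z^2)$ and $\zeta=\zeta_1z+\zeta_2z^2+\cdots$, where $H_{(0)}$ is globally hyperbolic. It extends to a series solution of (7), at all orders in $\hbar$, with*

$$H-H_{(0)}\in\mathcal P^2,\qquad \zeta=\alpha z^{1-\gamma}+\beta z^{2+\gamma}+\mathcal P^3 .$$

*The corrections to $\alpha=\zeta_1+O(\hbar)$ and $\beta=\zeta_2+O(\hbar)$ may be prescribed freely.*

*Proof.* We adapt the argument of [4]. In the frame $z\partial_\mu$ the curvature again differs from constant curvature by a tensor in $\mathcal P^2$, so (10) holds.

At order $\hbar^n$, let $\chi\in\mathcal P^2$ be the correction to $H$. Consider $z^2\mathcal E_{zz}$, the trace-free part of $z^2\mathcal E_{ij}$, and $\mathcal E$. Up to terms with a higher power of $z$, their linearizations are

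$$-\theta\,{\rm tr}\chi,\qquad-\tfrac12\theta(\theta-3)\chi^{\rm TF},\qquad(\theta-1)(\theta-2)\,\delta\zeta .$$

As in (14), these three equations can be solved recursively. The free data are $\alpha_n$, $\beta_n$ and the logarithm-free, trace-free $z^3$ coefficient $\hat\chi$ of $\chi$. The form of $\zeta$ follows as in Theorem 2, now with $\Box\zeta=\theta(\theta-3)\zeta+\mathcal P^3$.

The remaining components are $\mathcal E^i{}_j=\tau\delta^i_j$ and $V_i=\mathcal E^z{}_i$. With $D_i$ the connection of $H$, the Bianchi identity gives

$$\big(3-\tfrac12{\rm tr}\,H^{-1}\theta H\big)\tau=-zD^iV_i,\qquad \theta\big(z^{-4}\sqrt{-H}\,V_i\big)=-z^{-3}\sqrt{-H}\,\partial_i\tau .$$

The lowest term of $V$ is therefore annihilated by $\theta-4$. So $V$ and $\tau$ vanish as soon as the logarithm-free $z^4$ coefficient of $V$ does.

By the Codazzi equation, that coefficient is $\frac32D^j\hat\chi_{ij}$, computed with $H_{(0)}$, plus terms independent of $\hat\chi$. We must thus find a trace-free tensor with prescribed divergence. Choose a unit timelike field $u$ and set

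$$\hat\chi_{ij}=w\,(H_{(0)ij}+3u_iu_j)+u_iv_j+u_jv_i,\qquad u\cdot v=0 .$$

In the rest frame of $u$, the principal parts of the divergence are $2\dot w+\partial_Av^A$ and $\dot v_A+\partial_Aw$. This is a linear symmetric hyperbolic system with subluminal speed $1/\sqrt2$. On a globally hyperbolic manifold such a system has a global smooth solution for any smooth source [18, §5]. This completes the induction. ∎

## 5 Conclusion

We have shown that local quantum corrections neither remove the classical time-dependent black hole nor change its conformal boundary metric. This holds at all orders, from the boundary through the horizon, and uniformly in time when the classical solution settles down. What remains of the violation reported in [1] is the change of the scalar falloff from $z$ to $z^{1-\gamma}$.

Every order of our solutions is smooth across the future horizon. An observer who crosses it with a regular four-velocity therefore measures a finite energy density at every order. In this system the local corrections produce no divergent horizon energy of the kind discussed in [3]. Nor do they cause the evaporation suggested in [1], since the late-time flux $\sigma^\infty$ vanishes.

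We have not addressed the convergence of the series in $\hbar$, or the nonlocal, state-dependent part of the 1PI action, which contains the Hawking radiation. Without planar symmetry our result is limited to the boundary series. Extending Theorem 1 in these directions is left open.
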